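# A one-identity proof of the Fino–Tomassini rigidity theorem for astheno-Kähler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Tomassini proved that a compact conformally balanced astheno-Kähler manifold with Bismut holonomy in $SU(n)$ is Kähler. We prove this, without the holonomy assumption, by applying Stokes' theorem once to an explicit form. The proof uses no connection, curvature, holomorphic volume form or elliptic theory. We also give short proofs of their theorems on astheno-Kähler nilmanifolds and on deformations of strong KT nilmanifolds.

## 1. Introduction

We identify a Hermitian metric on a complex $n$-manifold with its fundamental form $F$. The metric is

- *astheno-Kähler* if $\partial\bar\partial F^{n-2}=0$;
- *strong KT* (SKT) if $\partial\bar\partial F=0$;
- *balanced* if $dF^{n-1}=0$.

Up to a conventional constant, the Lee form $\vartheta$ is defined by $dF^{n-1}=\vartheta\wedge F^{n-1}$. The metric is *conformally balanced* if $\vartheta=dv$ for a real function $v$. In that case $e^{-v/(n-1)}F$ is balanced. All manifolds are connected.

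**Theorem 1.** *On a compact complex manifold of dimension $n\ge3$, every conformally balanced astheno-Kähler metric is Kähler. In particular, if its Bismut connection has restricted holonomy in $SU(n)$, it is a Calabi–Yau metric.*

### Previous proofs

The balanced case is due to Matsuo and Takahashi [MT]. I know of three proofs in the conformally balanced case.

1. Fino and Tomassini [FT, Theorem 4.1] assume the holonomy condition. They combine a torsion identity from [MT], a comparison of the Chern and Bismut scalar curvatures from [AI], Strominger's holomorphic volume form, a Bochner formula and the maximum principle.

2. Ivanov and Papadopoulos [IP, Theorem 1.3] removed the holonomy condition, so Theorem 1 as stated is theirs. They compute iterated traces of expressions in the Bismut torsion and apply an identity from [AI]. They then use the conformal invariance of the sign of the Fu–Wang–Wu constant $\gamma_k$, which is defined by solving a semilinear elliptic equation [FWW].

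3. Phong, Picard and Zhang [PPZ, Lemma 1(ii) and Corollary 1] assume that $d(\|\Omega\|F^{n-1})=0$ for a holomorphic volume form $\Omega$. From Hodge star formulas and identities among the Chern–Ricci tensors, they derive an equation for $\Delta\log\|\Omega\|^2$ and apply the maximum principle.

### What is new

The contribution of this paper is the proofs. Let $\omega$ be a balanced metric conformal to $F$, and write $F^{n-2}=h\,\omega^{n-2}$. Theorem 1 follows by integrating the identity

$$
d\left(\frac ih\,\omega\wedge\bar\partial F^{n-2}\right)
=-\Big((n-1)!\,|\partial\log h|^2+(n-2)!\,|\partial\omega|^2\Big)\frac{\omega^n}{n!}.
\tag{1}
$$

This identity needs only the Leibniz rule and one sign from linear algebra. Section 2 proves both the sign and the identity, and relies on no cited result.

Two ingredients have precedents. Popovici [Po] used the primitivity of $\partial\omega$ to show that a balanced SKT metric is Kähler. The weight $1/h$ occurs in the integral formula for $\gamma_k$ in [FWW].

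The introduction of [FT] singles out two other theorems by number, Theorems 2.7 and 3.6. Sections 3 and 4 derive both from one short formula. For Theorem 3.6, three wedge products replace a $4\times4$ matrix inversion, twelve auxiliary polynomials and two separate eliminations.

The blow-up, resolution, twist and torus-bundle constructions of [FT] are independent of these three theorems and are not reproved here.

## 2. Proof of Theorem 1

At a point, write a Hermitian form as $\omega=\sum e_j$ with $e_j=i\theta^j\wedge\bar\theta^j$. Put $dV=\omega^n/n!$, and use the norm for which the monomials in the $\theta^j,\bar\theta^j$ are orthonormal. For a $(1,0)$-form $\gamma$ we then have

$$
i\gamma\wedge\bar\gamma\wedge\omega^{n-1}=(n-1)!\,|\gamma|^2\,dV.\tag{2}
$$

The following is a case of the classical pointwise Hodge–Riemann relations. We include its proof for completeness.

**Lemma.** *If $\alpha$ is a $(2,1)$-form with $\alpha\wedge\omega^{n-2}=0$, then*

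$$
i\alpha\wedge\bar\alpha\wedge\omega^{n-3}=-(n-3)!\,|\alpha|^2\,dV.
$$

*Proof.* Write

$$
\alpha=\sum_{j<k,\ l\ne j,k}a_{jkl}\,\theta^j\wedge\theta^k\wedge\bar\theta^l+\sum_{j\neq k}b_{jk}\,\theta^j\wedge e_k .
$$

The hypothesis says that $\sum_k b_{jk}=0$ for every $j$. In $i\alpha\wedge\bar\alpha$, only the monomials $e_j\wedge e_k\wedge e_l$ survive multiplication by $\omega^{n-3}$, and each gives $(n-3)!\,dV$. Their coefficients add up to

$$
-\sum|a_{jkl}|^2+\sum_j\sum_{k\ne l}b_{jk}\bar b_{jl}
=-\sum|a_{jkl}|^2-\sum|b_{jk}|^2=-|\alpha|^2.\qquad\square
$$

*Proof of Theorem 1.* Let $\omega$ be a balanced metric conformal to $F$, and write $F^{n-2}=h\,\omega^{n-2}$ with $h>0$. The balanced condition reads

$$
\partial\omega\wedge\omega^{n-2}=\bar\partial\omega\wedge\omega^{n-2}=0.\tag{3}
$$

The Leibniz rule gives

$$
\bar\partial F^{n-2}=\bar\partial h\wedge\omega^{n-2}+(n-2)\,h\,\bar\partial\omega\wedge\omega^{n-3}.
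$$

By (3), wedging with $\omega$ kills the second term on the right, and wedging with $\partial\omega$ kills the first.

Put $\beta=i\,\omega\wedge\bar\partial F^{n-2}$. It has type $(n-1,n)$, so $d\beta=\partial\beta$. Using $\partial\bar\partial F^{n-2}=0$, we get

$$
\beta=i\,\bar\partial h\wedge\omega^{n-1},\qquad
d\beta=i\,\partial\omega\wedge\bar\partial F^{n-2}=(n-2)\,h\,i\,\partial\omega\wedge\bar\partial\omega\wedge\omega^{n-3}.
$$

Therefore

$$
d(\beta/h)=-h^{-2}\,i\,\partial h\wedge\bar\partial h\wedge\omega^{n-1}+(n-2)\,i\,\partial\omega\wedge\bar\partial\omega\wedge\omega^{n-3}.
$$

By (2) and the Lemma with $\alpha=\partial\omega$, this is (1).

Stokes' theorem now gives $\partial h=0$ and $\partial\omega=0$. Since $h$ and $\omega$ are real, $h$ is constant and $\omega$ is closed. Hence $F=h^{1/(n-2)}\omega$ is Kähler.

The Bismut connection of a Kähler metric is its Levi-Civita connection, which gives the last assertion. $\square$

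**Remark.** The same proof recovers the full result of [IP]. Let $F$ be conformal to a balanced metric $\omega$, let $1\le k\le n-2$, and write $F^k=h\,\omega^k$. For $\beta=i\,\omega^{n-k-1}\wedge\bar\partial F^k$, the computation gives

$$
d(\beta/h)=h^{-1}\,i\partial\bar\partial F^k\wedge\omega^{n-k-1}
-\Big((n-1)!\,|\partial\log h|^2+k(n-k-1)(n-3)!\,|\partial\omega|^2\Big)dV.
$$

So on a compact manifold, $F$ is Kähler as soon as $i\partial\bar\partial F^k\wedge F^{n-k-1}\le0$. This includes the SKT case.

## 3. The eight-dimensional nilmanifolds

Let $\eta$ be a $(1,0)$-form with $d\eta=A+B$, where $A$ and $B$ are closed forms of types $(2,0)$ and $(1,1)$. Then $\bar\partial(\eta\wedge\bar\eta)=B\wedge\bar\eta-\eta\wedge\bar A$, and so

$$
\partial\bar\partial(\eta\wedge\bar\eta)=B\wedge\bar B-A\wedge\bar A.\tag{4}
$$

We abbreviate $\eta^j\wedge\bar\eta^k$ to $\eta^{j\bar k}$, and similarly for other products.

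**Theorem 2** ([FT, Theorem 2.7]). *Suppose a nilmanifold has an invariant $(1,0)$-coframe $\eta^1,\dots,\eta^4$ with $d\eta^1=d\eta^2=d\eta^3=0$ and $d\eta^4=A+B$, where*

$$
A=a_1\eta^{12}+a_2\eta^{13}+a_6\eta^{23},\qquad
B=\sum_{j,k\le3}b_{jk}\eta^{j\bar k},\qquad
(b_{jk})=\begin{pmatrix}a_3&a_4&a_5\\a_7&a_8&a_9\\a_{10}&a_{11}&a_{12}\end{pmatrix}.
$$

*Then $F=\frac i2\sum_{j=1}^4\eta^{j\bar j}$ is astheno-Kähler if and only if*

$$
\sum_{m\ne3,8,12}|a_m|^2=2\operatorname{Re}(a_3\bar a_8+a_3\bar a_{12}+a_8\bar a_{12}).
$$

*If this holds and $a_8=0$, then $F$ is SKT if and only if $a_1=a_4=a_6=a_7=a_9=a_{11}=0$. In particular, it is then not SKT when $|a_4|^2+|a_{11}|^2\neq0$.*

*Proof.* Put $\Psi=B\wedge\bar B-A\wedge\bar A$, and write $A=\sum_{j<k}A_{jk}\eta^{jk}$. For $j<k$, the coefficient of $\eta^{j\bar jk\bar k}$ in $\Psi$ is

$$
s_{jk}=|A_{jk}|^2+|b_{jk}|^2+|b_{kj}|^2-2\operatorname{Re}(b_{jj}\bar b_{kk}).
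$$

The form $\tau=\sum_{j\le3}\eta^{j\bar j}$ is closed, so (4) gives

$$
\partial\bar\partial F=\tfrac i2\Psi,\qquad
\partial\bar\partial F^2=-\tfrac12\,\tau\wedge\Psi=-\tfrac12(s_{12}+s_{13}+s_{23})\,\eta^{1\bar12\bar23\bar3}.
$$

This proves the first claim.

Now let $a_8=0$. If $\Psi=0$, then $s_{12}=s_{23}=0$, so the six listed coefficients vanish. Conversely, if they vanish, then $A$ and $B$ do not involve the index $2$. Hence $\Psi=s_{13}\eta^{1\bar13\bar3}$, and the astheno-Kähler condition gives $s_{13}=0$. $\square$

**Remark.** Formula (4) also verifies the existence statement in the abstract of [FT]: there are compact simply connected astheno-Kähler manifolds in every dimension $n>3$. The following examples are known; compare [Ma] and [IP, Section 4].

The Calabi–Eckmann manifold $S^3\times S^3$ has a vertical $(1,0)$-form $\eta$ with $d\eta=\rho_1+i\rho_2$, where $\rho_1,\rho_2$ are area forms pulled back by the two Hopf maps. By (4), $\partial\bar\partial(\eta\wedge\bar\eta)=\rho_1^2+\rho_2^2=0$.

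On $S^3\times S^3\times\mathbb{CP}^{n-3}$, put $F=\tau+i\eta\wedge\bar\eta$, where $\tau$ is the pullback of a Kähler form on $\mathbb{CP}^1\times\mathbb{CP}^1\times\mathbb{CP}^{n-3}$. Every power $F^k=\tau^k+k\tau^{k-1}\wedge i\eta\wedge\bar\eta$ is $\partial\bar\partial$-closed. The manifold is not Kähler, because its complex submanifold $S^3\times S^3$ has $b_2=0$.

## 4. Deformations of six-dimensional SKT nilmanifolds

Let $M=\Gamma\backslash G$ be a six-dimensional nilmanifold with Lie algebra $\mathfrak g$. Let $J_0$ be an invariant complex structure admitting an SKT metric. We use two published background results, both also used in [FT].

- By [FPS, U], $\mathfrak g$ is abelian or one of $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5,\mathfrak h_8$, and $J_0$ has an invariant $(1,0)$-coframe with
$$
d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=\Omega=E\varphi^{12}+Y.
$$
Here $E\in\mathbb C$, and $Y$ is a linear combination of the $\varphi^{j\bar k}$ with $j,k\le2$.
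- By [R], for these Lie algebras every deformation of $(M,J_0)$, small or large, is isomorphic to $M$ with an invariant complex structure.

The structure $J_0$ is *abelian* exactly when $E=0$. As in [FT] (see the discussion before their Theorem 3.4), we take $\dim[\mathfrak g,\mathfrak g]=2$. Equivalently, $\Omega$ and $\bar\Omega$ are linearly independent.

### Statement

Let $V\subset\mathfrak g^*$ be spanned by the real and imaginary parts of $\varphi^1,\varphi^2$. As in [FPS], we use the symmetric wedge pairing on $\Lambda^2V_{\mathbb C}$:

$$
\alpha\wedge\beta=(\alpha\cdot\beta)\,\varphi^{12\bar1\bar2}.
$$

On real $(1,1)$-forms, its quadratic form is twice the determinant of a Hermitian $2\times2$ matrix. It therefore has signature $(1,3)$ there.

For $X=(a,b,c,f)\in\mathbb C^4$ and $x,y,u\in\mathbb C$, consider

$$
\begin{aligned}
\eta^1&=\varphi^1+a\bar\varphi^1+b\bar\varphi^2,\\
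\eta^2&=\varphi^2+c\bar\varphi^1+f\bar\varphi^2,\\
\eta^3&=\varphi^3+x\bar\varphi^1+y\bar\varphi^2+u\bar\varphi^3.
\end{aligned}\tag{5}
$$

Set

$$
\sigma=\eta^{12},\qquad N=\sigma\cdot\bar\sigma,\qquad P=\Omega\cdot\sigma,\qquad Q=\bar\Omega\cdot\sigma,\qquad \kappa=\Omega\cdot\Omega .
$$

Call an invariant complex structure *generic* if its $(1,0)$-forms project isomorphically onto those of $J_0$, and if $Q\ne0$. Step 2 below shows that the first condition gives a unique coframe (5), so that $Q$ is defined. These are the genericity conditions used in [FT].

**Theorem 3** ([FT, Theorem 3.6]). *Generic invariant complex structures correspond, through (5) with $u=-P/Q$, to the triples $(X,x,y)$ with $NQ(|Q|^2-|P|^2)\ne0$. Such a structure admits an SKT metric if and only if $X$ lies on the real algebraic hypersurface*

$$
\Phi:=N\Big(|E|^2\big(|P|^2+|Q|^2\big)-\operatorname{Re}(\kappa\bar PQ)\Big)-\big(|Q|^2-|P|^2\big)^2=0
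\tag{6}
$$

*in $\mathbb C^4$. This equation is homogeneous of degree four in $(\sigma,\bar\sigma)$. The hypersurface contains the origin. It is nonsingular there if $J_0$ is non-abelian, and singular there if $J_0$ is abelian.*

Three comments relate this to the wording of [FT].

- The free parameters $x,y$ play no role, and [FT] sets them to zero.
- The "degree 4" equations of [FT] are quartic in auxiliary polynomials in $X,\bar X$. Equation (6) is quartic in the Plücker coordinates $(1,a,b,c,f,af-bc)$ and their conjugates. In neither case does "four" mean the total degree after expansion in $X,\bar X$.
- The assumption on $[\mathfrak g,\mathfrak g]$ is necessary. If $\Omega$ and $\bar\Omega$ are dependent, then $|P|=|Q|$ identically, and the parametrization is empty.

### Proof

**Step 1: the SKT criterion.** Let $\eta^1,\eta^2,\eta^3$ be an invariant $(1,0)$-coframe of a complex structure, with $\eta^1,\eta^2\in V_{\mathbb C}$. Split $\Theta=d\eta^3\in\Lambda^2V_{\mathbb C}$ by type as $A+B$. Both parts are closed, and

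$$
A=\frac{\Theta\cdot\bar\sigma}{N}\,\sigma,\qquad \Theta\wedge\bar\Theta=A\wedge\bar A+B\wedge\bar B.
$$

So (4) gives

$$
\partial\bar\partial\eta^{3\bar3}=\lambda\,\sigma\wedge\bar\sigma,\qquad
N^2\lambda=N\,\Theta\cdot\bar\Theta-2|\Theta\cdot\bar\sigma|^2 .
$$

If $\lambda=0$, then $i\sum\eta^{j\bar j}$ is SKT. Conversely, let $F$ be any SKT metric, invariant or not. Stokes' theorem gives

$$
0=\int_M F\wedge\partial\bar\partial\eta^{3\bar3}=\lambda\int_MF\wedge\sigma\wedge\bar\sigma .
$$

The last integral is positive, so $\lambda=0$. Thus an SKT metric exists if and only if

$$
N\,\Theta\cdot\bar\Theta=2|\Theta\cdot\bar\sigma|^2.\tag{7}
$$

For $J_0$ this says $\Omega\cdot\bar\Omega=2|E|^2$, that is, $Y\cdot\bar Y=|E|^2$.

It follows that $E$ and $\kappa$ are not both zero. Otherwise $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ would span a totally isotropic plane in a space of signature $(1,3)$.

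**Step 2: the coordinates.** The annihilator $\mathfrak z$ of $V$ is two-dimensional, is central, and contains $[\mathfrak g,\mathfrak g]$. It is the whole centre. Indeed, contraction with a central vector kills $\Omega\wedge\Omega$ and $\Omega\wedge\bar\Omega$, and by Step 1 one of these spans $\Lambda^4V_{\mathbb C}$.

Let $J$ be any invariant complex structure. For $z\in\mathfrak z$ and $w\in\mathfrak g$, integrability gives $[Jz,Jw]=J[Jz,w]$. So $[Jz,\mathfrak g]$ is a $J$-invariant subspace of $\mathfrak z$. If it is nonzero for some $z$, it equals $\mathfrak z$. Otherwise every $Jz$ is central. In both cases $J$ preserves $\mathfrak z$, and hence $V$.

If the $(1,0)$-forms of $J$ project isomorphically onto those of $J_0$, the preimages of $\varphi^1,\varphi^2,\varphi^3$ therefore have the form (5).

Conversely, (5) defines an almost complex structure exactly when $N\ne0$ and $|u|\ne1$. Since $\Theta=\Omega+u\bar\Omega$, this structure is integrable exactly when

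$$
\Theta\cdot\sigma=P+uQ=0.
$$

This proves the first assertion.

**Step 3: the equation.** We have

$$
\Theta\cdot\bar\Theta=2|E|^2(1+|u|^2)+2\operatorname{Re}(\kappa\bar u),\qquad
\Theta\cdot\bar\sigma=\bar Q+u\bar P .
$$

Substitute these and $u=-P/Q$ into (7), and multiply by $|Q|^2/2$. The result is (6).

**Step 4: the origin.** Write $\sigma=\varphi^{12}+\xi+(af-bc)\varphi^{\bar1\bar2}$, where

$$
\xi=a\varphi^{\bar12}+b\varphi^{\bar22}+c\varphi^{1\bar1}+f\varphi^{1\bar2}
$$

runs over all $(1,1)$-forms in $\Lambda^2V_{\mathbb C}$. Then

$$
N=1+O(|X|^2),\qquad P=Y\cdot\xi+E(af-bc),\qquad Q=\bar E+\bar Y\cdot\xi,\qquad\kappa=Y\cdot Y.
$$

In particular $\Phi(0)=|E|^4-|E|^4=0$. The linear part of $\Phi$ is

$$
-\operatorname{Re}\Big(E\,\big(2|E|^2\bar Y+\bar\kappa Y\big)\cdot\xi\Big).
$$

If $E\neq0$, its value at $\xi=\bar EY$ is $-|E|^2(2|E|^4+|\kappa|^2)\ne0$. So the origin is a nonsingular point.

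If $E=0$, then $\kappa\ne0$, the linear forms $P$ and $Q$ are independent, and

$$
\Phi=-\operatorname{Re}(\kappa\bar PQ)+O(|X|^4).
$$

The leading term is a real quadratic form of rank four and signature $(2,2)$. Its regular zeros span $\mathbb R^8$. Apply the implicit function theorem to $t^{-2}\Phi(tX)$ at $t=0$. It shows that each regular zero is the initial velocity of a curve from the origin whose other points are nonsingular points of $\{\Phi=0\}$. Thus $\{\Phi=0\}$ is a hypersurface whose tangent directions at the origin span $\mathbb R^8$, so the origin is singular. $\square$

## References

[AI] B. Alexandrov, S. Ivanov, *Vanishing theorems on Hermitian manifolds*, Differential Geom. Appl. 14 (2001).

[FPS] A. Fino, M. Parton, S. Salamon, *Families of strong KT structures in six dimensions*, Comment. Math. Helv. 79 (2004); arXiv:math/0209259.

[FT] A. Fino, A. Tomassini, *On astheno-Kähler metrics*, J. London Math. Soc. 83 (2011); arXiv:0806.0735.

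[FWW] J. Fu, Z. Wang, D. Wu, *Semilinear equations, the $\gamma_k$ function, and generalized Gauduchon metrics*, J. Eur. Math. Soc. 15 (2013); arXiv:1010.2013.

[IP] S. Ivanov, G. Papadopoulos, *Vanishing theorems on $(\ell|k)$-strong Kähler manifolds with torsion*, Adv. Math. 237 (2013); arXiv:1202.6470.

[Ma] K. Matsuo, *Astheno-Kähler structures on Calabi–Eckmann manifolds*, Colloq. Math. 115 (2009).

[MT] K. Matsuo, T. Takahashi, *On compact astheno-Kähler manifolds*, Colloq. Math. 89 (2001).

[Po] D. Popovici, *Aeppli cohomology classes associated with Gauduchon metrics on compact complex manifolds*, Bull. Soc. Math. France 143 (2015), 763–800.

[PPZ] D. H. Phong, S. Picard, X. Zhang, *A flow of conformally balanced metrics with Kähler fixed points*, Math. Ann. 374 (2019); arXiv:1805.01029.

[R] S. Rollenske, *Geometry of nilmanifolds with left-invariant complex structure and deformations in the large*, Proc. London Math. Soc. 99 (2009); arXiv:0901.3120.

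[U] L. Ugarte, *Hermitian structures on six-dimensional nilmanifolds*, Transform. Groups 12 (2007); arXiv:math/0411254.
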